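\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\DC}{\mathtt{DC}}
\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\ZFC}{\mathtt{ZFC}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Cantorspace}{2^\N}
\newcommand{\from}{\colon}
\newcommand{\lowerd}{\underline{d}}
\newcommand{\upperd}{\overline{d}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\unc}{\mathrm{unc}}
\newcommand{\dcan}{\mathrm{dcan}}
\newcommand{\dunc}{\mathrm{dunc}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
  We show that distributional chaos can occur without a distributionally
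  scrambled Cantor set, and find all of the relations between the values of
  $n$ for which a system has (distributionally) $n$-scrambled uncountable and
  Cantor sets. Every possibility is realized by a strictly ergodic subshift, and
  by a $C^\infty$ diffeomorphism of any closed manifold of dimension at least
  two.
\end{abstract}

\keywords{distributional chaos, Li--Yorke chaos, minimal subshift, scrambled
set, smooth flow}

\subjclass{Primary 37B05; Secondary 03E15, 37B10, 37E35}

\title[Scrambled Cantor sets in minimal and smooth systems]{Scrambled Cantor
Sets in Minimal and Smooth Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A \emph{dynamical system} is a continuous self-map $T$ of a metric space
$(X,d)$, and is \emph{Polish} if $X$ is complete and separable. For $n \ge 2$,
$t \in \N$, and $x \in X^n$, write $\lowerd_t(x)$ and $\upperd_t(x)$ for the
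least and greatest of the distances $d(T^t(x(i)), T^t(x(j)))$, where
$i < j < n$. The sequence $x$ is \emph{proximal} if
$\{t \mid \upperd_t(x) < \epsilon\}$ is infinite for every $\epsilon > 0$,
\emph{separated} if $\{t \mid \lowerd_t(x) \ge \epsilon\}$ is infinite for some
$\epsilon > 0$, and \emph{scrambled} if both hold. The \emph{distributional}
versions of these notions require the same sets to have upper density one. A
subset of $X$ is \emph{(distributionally) $n$-scrambled} if this property holds
of all injective sequences of $n$ of its points, and \emph{(distributionally)
finitely scrambled} if this is so for every $n \ge 2$. \emph{Distributional
chaos}, which goes back to \cite{SchweizerSmital}, is the existence of a
distributionally $2$-scrambled uncountable set. When $X$ is compact, none of
these notions depend on the choice of compatible metric.

Answering a question from \cite{BlanchardHuangSnoha}, Geschke, Greb\'ik, and
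Miller proved that a Polish system with a $2$-scrambled uncountable set has a
$2$-scrambled Cantor set \cite[Theorem 1]{GeschkeGrebikMiller}. For each
$n \ge 2$, Miller then found a homeomorphism of Cantor space with no
$(n+1)$-scrambled Cantor set, in which a distributionally finitely scrambled
uncountable set lies within a distributionally $n$-scrambled Cantor set
\cite[Theorem 1]{Miller}. These examples have fixed points, and neither theorem
decides whether distributional chaos itself yields a distributionally
$2$-scrambled Cantor set. We show that it does not, and that all of the
examples can be made either minimal or smooth.

Throughout, $\calC$ denotes either the class of infinite strictly ergodic (that
is, minimal and uniquely ergodic) two-sided subshifts, or the class of
$C^\infty$ diffeomorphisms of a fixed closed manifold of dimension at least two.
The former are homeomorphisms of Cantor sets. The bound on the dimension is
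optimal, as circle homeomorphisms have no scrambled pairs.

\begin{introtheorem}[$\ZFC$] \label{intro:main}
  \leavevmode
  \begin{enumerate}
    \item Some system in $\calC$ has a distributionally finitely scrambled
      uncountable set, but neither a distributionally $2$-scrambled Cantor set
      nor a $3$-scrambled Cantor set.
    \item For each $n \ge 2$, some system in $\calC$ has a distributionally
      $n$-scrambled Cantor set with a distributionally finitely scrambled
      uncountable subset, but no $(n+1)$-scrambled Cantor set.
  \end{enumerate}
\end{introtheorem}

In fact, the Geschke--Greb\'ik--Miller theorem is the only non-trivial
implication of its kind. Consider the ordered set $\Omega = \{1 < 2 < \cdots <
\omega < \infty\}$. Set $\can(T) = \infty$ if $T$ has a finitely scrambled
Cantor set. Otherwise, let $\can(T)$ be the supremum in $\Omega$ of $1$ and the
integers $n \ge 2$ for which $T$ has an $n$-scrambled Cantor set. Define
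$\unc(T)$ in the same way using uncountable sets, and let $\dcan(T)$ and
$\dunc(T)$ be the distributional analogs.

\begin{introtheorem}[$\ZFC$] \label{intro:classification}
  Suppose that $\alpha, \beta, \gamma, \delta \in \Omega$. Then the following
  are equivalent:
  \begin{enumerate}
    \item There is a Polish system $T$ for which
      \[
        (\can(T), \unc(T), \dcan(T), \dunc(T)) = (\alpha, \beta, \gamma,
        \delta).
      \]
    \item There is such a system in $\calC$.
    \item $\gamma \le \alpha \le \beta$, $\gamma \le \delta \le \beta$, and
      $\alpha = 1 \implies \beta = 1$.
  \end{enumerate}
\end{introtheorem}

A \emph{face} of a finite sequence is obtained by deleting some (possibly none)
of its entries and permuting the rest, and is \emph{proper} if it is shorter. A
\emph{complex} is a set of injective finite sequences of elements of
$\Cantorspace$ that is closed under faces and contains all sequences of length
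at most one. We call it $F_\sigma$ or $G_{\delta\sigma}$ if its intersection
with each $(\Cantorspace)^n$ is. For a complex $L$, let $L^+$ denote the set of
injective finite sequences $c$ that have a face of length $|c| - 1$ in $L$.

Given a system on $X$, we say that $\pi \from \Cantorspace \to X$ is
\emph{exhaustive} if every $2$-scrambled set is a countable union of relatively
closed sets $Y$ with the following property: there is a continuous injection
$\phi \from Y \to \Cantorspace$ such that a sequence $y$ of elements of $Y$ is
(distributionally) scrambled if and only if $\pi \circ \phi \circ y$ is. Both of
the above theorems come from:

\begin{introtheorem}[$\ZF + \DC$] \label{intro:technical}
  Suppose that $K$ is a $G_{\delta\sigma}$ complex and $L$ is an $F_\sigma$
  complex containing the proper faces of the elements of $K$. Then there exist a
  system $T \from X \to X$ in $\calC$ and an exhaustive continuous injection
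  $\pi \from \Cantorspace \to X$ such that, for every injective finite sequence
  $c$ of at least two elements of $\Cantorspace$:
  \begin{enumerate}
    \item $\pi \circ c$ is distributionally scrambled if and only if $c \in K$.
    \item $\pi \circ c$ is scrambled if and only if $c \in L^+$.
  \end{enumerate}
\end{introtheorem}

The hypothesis on $K$ cannot be weakened. Indeed, the points that visit a given
open set along a set of times of upper density one form a $G_\delta$ set, so
distributional scrambling is a $G_{\delta\sigma}$ condition. As $L$ can be taken
to consist of all injective finite sequences, Theorem \ref{intro:technical}
characterizes the relations that distributional scrambling can induce on a
Cantor set.

The closest earlier result is \cite[Theorem 2]{Miller}, which concerns cliques
and independent sets of $F_\sigma$ graphs. From its proof we take the ideas of
labeling finitely many basic open sets at a time, letting the index of a closed
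set govern the distance at which labels can be told apart, and alternating
repetitions with long gaps. We also follow \cite{Miller} in combining the graph
of \cite{KubisVejnar} with Galvin's theorem. A distributionally $n$-scrambled
uncountable set without an $(n+1)$-scrambled uncountable set appears in
\cite{LiOprocha}, and distributional chaos in minimal systems was studied in
\cite{Oprocha}. Our subshifts are relatives of generalized Morse shifts
\cite{Keane}, are made uniquely ergodic in the manner of
\cite{HahnKatznelson}, and separate points by complementing parts of blocks, as
in \cite{Dolezelova}.

In \S\ref{section:schedules}, we reduce the two equivalences in Theorem
\ref{intro:technical} to a list of conditions on distances between orbits. In
\S\ref{section:subshifts} and \S\ref{section:flows}, we prove the theorem for
subshifts and diffeomorphisms. In \S\ref{section:consequences}, we derive
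Theorems \ref{intro:main} and \ref{intro:classification}, and consider larger
cardinalities.

\section{Schedules} \label{section:schedules}

Fix $K$ and $L$ as in Theorem \ref{intro:technical} until the end of
\S\ref{section:flows}. For $n \ge 1$, write $L \cap (\Cantorspace)^n$ as the
union of an increasing sequence $(L_{m,n})_{m \ge 1}$ of closed sets, and
$K \cap (\Cantorspace)^n$ as the union of an increasing sequence
$(K_{m,n})_{m \ge 1}$ of $G_\delta$ sets. Write $K_{m,n}$ as the intersection of
a decreasing sequence $(U_{m,n,r})_{r \ge 1}$ of open sets with
$U_{m,n,1} = (\Cantorspace)^n$.

For $c \in (\Cantorspace)^n$, set $c | \ell = (c(i) \rest \ell)_{i < n}$. A
\emph{pattern} of \emph{level} $\ell$ is an injective finite sequence $p$ of
elements of $2^\ell$. Set $\calN_p = \{c \in (\Cantorspace)^{|p|} \mid c | \ell
= p\}$. The \emph{label} $\lambda_p(c)$ of a point $c \in \Cantorspace$ is $i+1$
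if $c$ extends $p(i)$, and $0$ if it extends no entry of $p$. We say that $p$
\emph{splits} a sequence if it gives the entries pairwise distinct labels, and
that $p$ is \emph{$m$-admissible} if $|p| \le m$ and $\calN_{p'}$ intersects
$L_{m,|p'|}$ for every non-empty face $p'$ of $p$.

A \emph{task} is a quadruple $(\ell, m, r, P)$ such that $m \ge 1$,
$1 \le r \le \ell$, $P$ is a sequence of $m$ (not necessarily distinct)
$m$-admissible patterns of level $\ell$, and every sequence of length $n \ge 2$
that is split by all of the patterns in $P$ lies in $U_{m,n,r}$. The last
requirement is vacuous when $r = 1$. There are infinitely many tasks, but only
finitely many for each $\ell$ and $m$. Let $(\ell_j, m_j, r_j, P_j)_{j \in \N}$
enumerate them without repetition.

\begin{lemma} \label{lemma:tasks}
  Suppose that $n \ge 2$ and $c \in (\Cantorspace)^n$ is injective.
  \begin{enumerate}
    \item $c \in L^+$ if and only if there exists $m$ such that, for infinitely
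      many $j$, $m_j = m$ and some pattern in $P_j$ splits $c$.
    \item $c \in K$ if and only if there exists $m$ such that $r_j$ is unbounded
      on the set of $j$ for which $m_j = m$ and every pattern in $P_j$ splits
      $c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that $c' \in L$ is a face of $c$ of length $n-1$. Fix $m \ge n$ such
  that every non-empty face of $c'$ is in the corresponding set $L_{m,k}$. If
  $c | \ell$ is injective, then $p = c' | \ell$ is $m$-admissible and splits
  $c$, and $(\ell, m, 1, (p, \ldots, p))$ is a task.

  Conversely, suppose that the condition in (1) holds of $m$. A pattern that
  splits $c$ gives distinct positive labels to at least $n-1$ of its entries. So
  there is a face $c'$ of $c$ of length $n-1$ such that, for infinitely many $j$
  with $m_j = m$, the sequence $c' | \ell_j$ is a face of a pattern in $P_j$.
  The corresponding levels $\ell_j$ are unbounded and $\calN_{c' | \ell_j}$
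  intersects the closed set $L_{m,n-1}$, so $c' \in L$.

  If the condition in (2) holds of $m$, then $c \in \bigcap_r U_{m,n,r}
  \subseteq K$. Suppose, finally, that $c \in K$. Fix $m \ge n$ such that every
  non-empty face of $c$ is in the corresponding set $K_{m,k}$, and every
  non-empty proper face is in the corresponding set $L_{m,k}$. Given $r \ge 1$,
  fix $\ell \ge r$ so large that $c | \ell$ is injective and
  $\calN_{c' | \ell} \subseteq U_{m,|c'|,r}$ for all non-empty faces $c'$ of
  $c$. For $i < n$, let $p_i$ be the result of deleting the $i$th entry of
  $c | \ell$. These patterns are $m$-admissible and split $c$. Let $P$ list
  them, with repetitions if necessary.

  It remains to see that $(\ell, m, r, P)$ is a task. Suppose that a sequence of
  length at least two is split by every $p_i$. No two of its entries extend the
  same entry of $c | \ell$, and at most one extends no entry of $c | \ell$. If
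  there were an entry of the latter sort, then another entry would extend
  $c(i) \rest \ell$ for some $i$, and $p_i$ would give both of them the label
  $0$. So the sequence is in $\calN_{c' | \ell}$ for some face $c'$ of $c$, thus
  in $U_{m,|c'|,r}$.
\end{proof}

Set $k_j = m_j(r_j+1)$ and $b_j = k_j(r_j+1)$. A \emph{schedule} is a sequence
$(q_j)_{j \in \N}$ of positive multiples of four such that $q_j$ divides
$q_{j+1}$ and $q_{j+1} \ge (j+2) b_j q_j$. Its $j$th \emph{stage} is the
interval $[q_j, q_{j+1})$. The \emph{slots} of this stage are the intervals
$[i q_j, (i+1) q_j)$ that it contains, and its \emph{runs} are the intervals
\[
  \bigl[(k_j + a(r_j+1)) q_j, \ (k_j + a(r_j+1) + r_j) q_j\bigr)
  \quad (a < m_j r_j),
\]
the $a$th of which carries the pattern $P_j(a \bmod m_j)$. In other words, the
stage waits until time $k_j q_j$ and then cycles $r_j$ times through $P_j$,
devoting $r_j$ slots to each pattern and following it with an idle slot. A time
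is \emph{near} a run $[t_0, t_1)$ of stage $j$ if it is in $[t_0 - q_j/4, t_1 +
q_j/4)$. No time is near two runs, and the times near the runs of stage $j$ lie
in $[q_j, b_j q_j)$.

Given a system $T \from X \to X$ and $\pi \from \Cantorspace \to X$, set
$d_t(c,c') = d(T^t(\pi(c)), T^t(\pi(c')))$. We say that $\pi$ \emph{follows} the
schedule if:
\begin{enumerate}
  \item[(A)] For each $m$, there exists $\epsilon > 0$ such that
    $d_t(c,c') \ge \epsilon$ whenever $t$ is in a run of a stage $j$ with
    $m_j = m$ and the pattern of this run splits $(c,c')$.
  \item[(B)] For each $\epsilon > 0$ and all sufficiently large $t$, every pair
    $(c,c')$ with $d_t(c,c') \ge \epsilon$ is split by the pattern of a run that
    $t$ is near.
  \item[(C)] For each $\epsilon > 0$, there exists $m^* \ge 1$ such that the
    following hold for all sufficiently large $j$ with $m_j \ge m^*$. If $t$ is
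    in stage $j$, then no three points are at pairwise $d_t$-distance at least
    $\epsilon$. For at least half of the times $t$ in each slot of stage $j$,
    all $d_t$-distances are less than $\epsilon$.
\end{enumerate}

\begin{proposition} \label{proposition:schedule}
  Suppose that $\pi$ follows a schedule. Then $\pi$ is injective and satisfies
  conditions (1) and (2) of Theorem \ref{intro:technical}.
\end{proposition}

\begin{proof}
  Suppose that $n \ge 2$ and $c \in (\Cantorspace)^n$ is injective, and set
  $x = \pi \circ c$. By (B), if $\epsilon > 0$ and $j$ is sufficiently large,
  then
  \begin{equation} \label{equation:proximal}
    \upperd_t(x) < \epsilon \quad \text{for all } t \in [b_j q_j, q_{j+1}).
  \end{equation}
  As $b_j q_j / q_{j+1} \le 1/(j+2)$, it follows that $x$ is distributionally
  proximal. So we need only consider separation.

  If $c \in L^+$, then $x$ is separated by (A) and Lemma \ref{lemma:tasks}. As
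  $L^+$ contains all injective pairs, this shows that $\pi$ is injective, and we
  can assume that $n \ge 3$ when proving the converse. Suppose that
  $\lowerd_t(x) \ge \epsilon$ for infinitely many $t$. By (C), all but finitely
  many of these times lie in stages $j$ for which $m_j < m^*$. By (B), all but
  finitely many are near a run whose pattern splits $c$, since no time is near
  two runs. So $c \in L^+$ by Lemma \ref{lemma:tasks}.

  If $c \in K$, then (A) and Lemma \ref{lemma:tasks} yield $\epsilon > 0$ and
  stages $j$, with $r_j$ arbitrarily large, throughout whose runs
  $\lowerd_t(x) \ge \epsilon$. These runs account for the fraction
  $r_j^2 / (r_j+1)^2$ of the times below $b_j q_j$, so $x$ is distributionally
  separated.

  Suppose now that $c \notin K$ and $\epsilon > 0$, and let $m^*$ be as in (C).
  By Lemma \ref{lemma:tasks}, there exists $r^*$ such that if $m_j < m^*$, then
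  either $r_j \le r^*$ or some pattern in $P_j$ does not split $c$. Set
  $\theta = \min(1/m^*, 1/(r^*+1))$. Given a sufficiently large $j$, call
  $i < q_{j+1}/q_j$ \emph{good} if $\lowerd_t(x) < \epsilon$ for at least half
  of the times $t \in [i q_j, (i+1) q_j)$. We claim that if
  $1 \le i < q_{j+1}/q_j$, then at least $\theta i / 2$ of the indices below $i$
  are good.

  The index $0$ is good by \eqref{equation:proximal} for $j-1$. If
  $m_j \ge m^*$, then all other indices are good by (C), so assume that
  $m_j < m^*$. By applying (B) to the middle half of a slot, we see that its
  index is good unless it lies in a run whose pattern splits $c$. In particular,
  all indices below $k_j$ are good. Moreover, each interval of indices
  $[a k_j, (a+1) k_j)$ contains at least $\theta k_j$ good ones: either it meets
  no run, or it contains $m_j \ge k_j/(r^*+1)$ idle slots, or it contains a run
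  whose pattern does not split $c$ along with the subsequent idle slot, which
  contribute $r_j + 1 \ge k_j / m^*$ good indices. As
  $\lfloor i / k_j \rfloor k_j \ge i/2$ when $i \ge k_j$, the claim follows.

  If $t^* \in [i q_j, (i+1) q_j)$ is in stage $j$, then the claim yields at
  least $\theta i q_j / 4 \ge \theta t^* / 8$ times $t < t^*$ for which
  $\lowerd_t(x) < \epsilon$. So $\{t \mid \lowerd_t(x) \ge \epsilon\}$ has upper
  density at most $1 - \theta/8$, thus $x$ is not distributionally separated.
\end{proof}

\section{Strictly ergodic subshifts} \label{section:subshifts}

Here we prove Theorem \ref{intro:technical} for subshifts. We add binary
sequences coordinatewise modulo two. Let $\Z_2$ denote the $2$-adic integers,
$\nu$ the $2$-adic valuation, and $\mu$ its parity. For $g \in \Cantorspace$,
set $\tilde g(t) = g(\nu(t))$ for all positive integers $t$. We use the same
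symbol for restrictions of $\tilde g$.

Given a schedule, $c \in \Cantorspace$, and $t > 0$, set $\eta_c(t) = 1$ if $t$
is in a run of some stage $j$ whose pattern $p$ satisfies $\lambda_p(c) > 0$ and
$\nu(t) = m_j^2 + \lambda_p(c)$, and set $\eta_c(t) = 0$ otherwise. On each
slot, $\eta_c$ agrees with $\tilde g$ for some $g$ with at most one non-zero
coordinate. The values of $\eta_c$ on stage $j$ depend on the schedule only
through $q_j$.

We recursively construct a schedule consisting of powers of four
$q_j > 2^{m_j^2 + m_j}$, together with continuous functions
$w_j \from \Cantorspace \to 2^{(0,q_j)}$ and the finite sets
\[
  W_j = \{w_j(c) + \tilde g \mid c, g \in \Cantorspace\}.
\]
Let $w_0$ be identically zero. Given $q_j$ and $w_j$, fix a sequence
$(v_{j,i})_{i \in \N}$ of period $2|W_j|^2$ for which $(v_{j,2i}, v_{j,2i+1})$
runs through $W_j \times W_j$ in each period. Choose
$q_{j+1} \ge (j+2)(b_j + 2|W_j|^2) q_j$ as above. Let $w_{j+1}(c)$ be the
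extension of $w_j(c)$ that vanishes at multiples of $q_j$ and satisfies
\[
  w_{j+1}(c)(i q_j + t) = v_{j,i}(t) + \eta_c(i q_j + t)
\]
for all $0 < i < q_{j+1}/q_j$ and $0 < t < q_j$. Set $w(c) = \bigcup_j w_j(c)$.
As $\eta_c$ vanishes at the multiples of $q_j$ in stage $j$, we have
\begin{equation} \label{equation:difference}
  w(c) + w(c') = \eta_c + \eta_{c'}.
\end{equation}
The $i$th \emph{block} of $v \in W_{j+1}$ is the word
$(v(i q_j + t))_{0 < t < q_j}$. Since $\nu(i q_j + t) = \nu(t)$ for
$0 < t < q_j$, every block is in $W_j$, and if $i > 0$, then the $i$th block has
the form $v_{j,i} + \tilde g$.

For $v \in W_j$, set $\hat v = (\mu(t), v(t))_{0 < t < q_j}$. Let $X$ be the set
of $x \in (2 \times 2)^\Z$ whose finite subwords all occur in words of the form
$\hat v$. Let $T$ be the left shift on $X$, and let $d(x,x') = 2^{-a}$, where
$a$ is the least absolute value of a coordinate at which $x$ and $x'$ differ.

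The last block of an element of $W_{j+1}$ is in $W_j$, so K\"onig's lemma yields
a binary sequence $w^-$, indexed by the negative integers, whose last $q_j - 1$
terms form an element of $W_j$ for every $j$. Define
\[
  \pi(c)(t) =
  \begin{cases}
    (\mu(t), w^-(t)) & \text{if } t < 0, \\
    (0,0) & \text{if } t = 0, \\
    (\mu(t), w(c)(t)) & \text{if } t > 0.
  \end{cases}
\]
The restriction of $\pi(c)$ to $(-q_j, q_j)$ has the form
$\hat v \, (0,0) \, \hat v'$, where $v, v' \in W_j$. There exists $i$ with
$b_j \le 2i < q_{j+1}/q_j$ and $(v_{j,2i}, v_{j,2i+1}) = (v,v')$, and
$\mu((2i+1) q_j) = 0$ because $q_j$ is a power of four. So this restriction
occurs in $\widehat{w_{j+1}(c)}$, thus $\pi$ is a continuous function into $X$.

\begin{lemma}
  $T$ is strictly ergodic.
\end{lemma}

\begin{proof}
  Suppose that $v = w_{j+1}(c) + \tilde g$. For $i \ge b_j$, the $i$th block of
  $v$ is $v_{j,i} + \tilde g$. As addition of $\tilde g$ permutes $W_j$, any
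  $2|W_j|^2$ consecutive such blocks include all elements of $W_j$ equally
  often. The fraction of the blocks that cannot be gathered into such groups is
  at most $1/(j+2)$. It follows that every element of $W_j$ is a block of $v$.
  It also follows that, for each finite word, the difference between its
  frequency in $\hat v$ and its average frequency in the words $\hat v'$, for
  $v' \in W_j$, goes to zero as $j \to \infty$, uniformly in $v \in W_{j+1}$.

  After at most $q_{j+1}$ letters are removed from each end, any long subword of
  an element of $X$ is a concatenation of words $\hat v$, for $v \in W_{j+1}$,
  separated by single letters. So each word that occurs in $X$ occurs in every
  element of $X$ with bounded gaps, and its frequency in long subwords converges
  uniformly. These properties yield minimality and unique ergodicity.
\end{proof}

\begin{lemma}
  $\pi$ follows the schedule.
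\end{lemma}

\begin{proof}
  Suppose that the pattern of a run of stage $j$ splits $(c,c')$. One of the two
  labels is positive; call it $\lambda$. By \eqref{equation:difference},
  $\pi(c)$ and $\pi(c')$ differ at all times in the run whose valuation is
  $m_j^2 + \lambda$. Every time in the run is within $2^{m_j^2 + m_j + 1}$ of
  one of these, so (A) holds.

  Given $\epsilon > 0$, fix $a \in \N$ with $2^{-a} < \epsilon$. If
  $d_t(c,c') \ge \epsilon$, then $\pi(c)$ and $\pi(c')$ differ at some
  $t' \in [t-a, t+a]$. By \eqref{equation:difference}, $t'$ is in a run whose
  pattern splits $(c,c')$. If $t$ is sufficiently large, then the stage $j$ of
  this run satisfies $q_j/4 \ge a$, so $t$ is near the run. Hence (B) holds.

  Fix $m^*$ such that $N = 2^{(m^*)^2}$ is at least $4a+2$. If $t$ is a
  sufficiently large time in a stage $j$ with $m_j \ge m^*$, then the previous
  paragraph shows that the sequences $\pi(c)$ can differ on $[t-a, t+a]$ only at
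  multiples of $N$. There is at most one such multiple, so there are at most two
  restrictions of these sequences to $[t-a, t+a]$. As $N$ divides $q_j$, there
  is no such multiple for at least half of the times $t$ in each slot. Hence (C)
  holds.
\end{proof}

By Proposition \ref{proposition:schedule}, all pairs of distinct points in the
image of $\pi$ are separated, so $\pi$ and $w$ are injective and $X$ is
infinite. It only remains to prove:

\begin{lemma}
  $\pi$ is exhaustive.
\end{lemma}

\begin{proof}
  Write $x_0$ and $x_1$ for the two binary coordinate sequences of $x \in X$.
  Call $z \in \Z_2$ a \emph{phase} of $x$ if $x_0(t) = \mu(z+t)$ whenever
  $z + t \neq 0$, and $(x_1(t+t'))_{0 < t' < q_j} \in W_j$ whenever $q_j$
  divides $z + t$. Phases exist: for each $k$, the word $x \rest [-k,k]$ occurs
  in some $\hat v$ with its center at some position $t_k$, and any limit point
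  of $(t_k)_{k \in \N}$ in $\Z_2$ is a phase.

  Suppose that $x$ and $x'$ have phases $z \neq z'$, and set $k = \nu(z - z')$.
  The integers $t$ for which $\nu(z+t) = k+1$ form an arithmetic progression. On
  this progression $\nu(z'+t) = k$, so $x_0(t) \neq x_0'(t)$, thus $(x,x')$ is
  not proximal. The points of a $2$-scrambled set $Y$ therefore share a phase
  $z$.

  Suppose first that $z \notin \Z$. Let $z_j \in [0,q_j)$ be the residue of $z$
  modulo $q_j$. Then the intervals $I_j = (-z_j, q_j - z_j)$ increase to $\Z$,
  and there are infinitely many $j$ for which $z_{j+1} = i q_j + z_j$ with
  $i > 0$. For such $j$ and all $x \in Y$, the word that $x_1$ displays on $I_j$
  is the $i$th block of an element of $W_{j+1}$, so it has the form
  $v_{j,i} + \tilde g$. It follows that if $x, x' \in Y$, then
  $x_1(t) + x_1'(t)$ depends only on $\nu(z+t)$. Distinct points of $Y$ would
  therefore differ along an arithmetic progression, so $|Y| \le 1$.

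  Suppose now that $z \in \Z$. By replacing $Y$ with $T^{-z}(Y)$, we can assume
  that $z = 0$. For $g \in \Cantorspace$, let $Y_g$ be the set of $x \in Y$ for
  which there exists $c \in \Cantorspace$ such that $x_1$ agrees with
  $w(c) + \tilde g$ at all positive times. By compactness, these sets are
  relatively closed and cover $Y$, and $c$ is a continuous function $\phi(x)$ of
  $x \in Y_g$. Two points $x, x' \in Y_g$ differ at exactly the same positive
  times as $\pi(\phi(x))$ and $\pi(\phi(x'))$. So $\phi$ is injective and has
  the required property.

  To see that only countably many of the sets $Y_g$ are non-empty, it is enough
  to show that if $x \in Y_g$ and $x' \in Y_{g'}$, then $g + g'$ has at most two
  non-zero coordinates. Let $c$ and $c'$ be the corresponding witnesses. As
  $(x,x')$ is proximal and the lengths of the slots go to infinity, $x$ and $x'$
  agree on arbitrarily long intervals lying within single slots. On such an
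  interval, \eqref{equation:difference} ensures that
  $\tilde g + \tilde g' = \eta_c + \eta_{c'}$, and the times at which the latter
  is non-zero have at most two valuations. But any three given valuations are
  attained on every sufficiently long interval.
\end{proof}

\section{Smooth flows} \label{section:flows}

Here we prove Theorem \ref{intro:technical} for diffeomorphisms. We first build
a flow on the plane whose non-stationary orbits spiral toward the unit circle,
and record labels as small changes of angle.

Set $A = \{z \in \R^2 \mid 1 < |z| < 2\}$ and $\bbT = \R/\Z$, and let
$\mathbf{e} \from \bbT \to \R^2$ be the usual parametrization of the unit
circle. Fix a decreasing diffeomorphism $R \from \R \to (1,2)$, a homeomorphism
$\iota$ of $\Cantorspace$ with a set $C \subseteq [0,1/2]$, which we also view
as a subset of $\bbT$, and a smooth function $h \from \bbT \to \R$ such that
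$h(y) = y$ for $y \in [0,1/2]$.

Enumerate the runs of all stages in increasing order. The stage $j(a)$ and
pattern $p_a$ of the $a$th run do not depend on the schedule. As labels are
locally constant and $\lambda_{p_a} \le m_{j(a)}$, there are smooth functions
$f_a \from \bbT \to [0, 1/(4 m_{j(a)})]$ that vanish off of the
$2^{-a}$-neighborhood of $C$ and satisfy
\[
  f_a(\iota(c)) = \lambda_{p_a}(c) / (4 m_{j(a)}^2).
\]
Fix a smooth function $\psi \from \R \to [0,1]$ that is one on $[0,1]$, vanishes
off of $(-1,2)$, and satisfies $|\psi'| \le 2$. For $(s,y) \in \R \times \bbT$,
set
\begin{gather*}
  f(s,y) = \sum_{a \in \N} \psi(s - 4a) f_a(y), \qquad
  u(s,y) = s + h(y) + f(s,y), \\
  \Psi(s,y) = R(u(s,y)) \, \mathbf{e}(u(s,y) - y).
\end{gather*}
As $|\partial_s f| \le 1/2$, the map $(s,y) \mapsto (u(s,y), y)$ is a
diffeomorphism of $\R \times \bbT$, so $\Psi \from \R \times \bbT \to A$ is a
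diffeomorphism.

\begin{lemma} \label{lemma:slow}
  There are positive reals $(\tau_k)_{k \in \Z}$ with the following property: if
  $\tau_k' \ge \tau_k$ for all $k \in \Z$, then there is a smooth function
  $\rho \from \R \to (0,\infty)$ such that $\int_k^{k+1} ds / \rho(s) = \tau_k'$
  for all $k \in \Z$, and the extension of $\Psi_*(\rho(s) \partial_s)$ by zero
  is a smooth vector field on $\R^2$.
\end{lemma}

\begin{proof}
  Fix a smooth partition of unity $(\chi_k)_{k \in \Z}$ on $\R$ with $\chi_k$
  supported in $(k-1, k+1)$, and smooth functions $\zeta_k \from \R \to [0,1]$
  that are supported in $(k, k+1)$ and equal to one on its middle third. Fix
  $\epsilon_k > 0$ so small that the push-forwards of
  $\epsilon_k \chi_k \partial_s$, $\epsilon_k \chi_k \zeta_{k-1} \partial_s$,
  and $\epsilon_k \chi_k \zeta_k \partial_s$, which have compact support in $A$,
  have $C^{|k|}$-norm at most $2^{-|k|}$. Given $\kappa_k \in [0,1)$, set
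  \[
    \rho = \sum_{k \in \Z} \epsilon_k \chi_k (1 - \kappa_{k-1} \zeta_{k-1} -
    \kappa_k \zeta_k).
  \]
  This function is positive, and the corresponding series of vector fields
  converges in every $C^n$-norm on $\R^2$. The integral of $1/\rho$ over
  $[k, k+1]$ is a continuous function of $\kappa_k$ alone, and goes to infinity
  as $\kappa_k \to 1$. Let $\tau_k$ be its value at $\kappa_k = 0$.
\end{proof}

Fix a schedule such that $q_{j(a)}/4 \ge \tau_k$ whenever
$4a - 1 \le k \le 4a+2$, and let $[t_a, t_a')$ be its $a$th run. Consider the
times
\[
  t_a - q_{j(a)}/4, \quad t_a, \quad t_a', \quad t_a' + q_{j(a)}/4.
\]
Each precedes the next (the last being followed by the first for $a+1$) by at
least $q_{j(a)}/4$. Lemma \ref{lemma:slow} therefore yields $\rho$ and a
solution $\sigma$ of $\sigma' = \rho \circ \sigma$ that sends these times to
$4a-1$, $4a$, $4a+1$, and $4a+2$, for all $a \in \N$. Let $V$ be the
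corresponding compactly supported vector field, $(\Phi_t)_{t \in \R}$ its flow,
and $T = \Phi_1$. The orbits in $A$ are the curves
$t \mapsto \Psi(\sigma(t), y)$. Set $\pi(c) = \Psi(\sigma(0), \iota(c))$.

\begin{lemma}
  $\pi$ follows the schedule.
\end{lemma}

\begin{proof}
  The norm of $T^t(\pi(c))$ exceeds one and converges to one uniformly in $c$,
  while its direction is $\mathbf{e}(\sigma(t) + f(\sigma(t), \iota(c)))$. If
  $t$ is near no run, then $f(\sigma(t), \cdot) = 0$. If $t$ is near the $a$th
  run, then $f(\sigma(t), \cdot)$ is the product of $f_a$ with an element of
  $[0,1]$, which is one when $t$ is in the run. Condition (B) follows. So too
  does (A), since distinct labels yield values of $f_a$ whose difference is
  between $1/(4 m_{j(a)}^2)$ and $1/4$. Finally, all of the directions at a time
  in stage $j$ are within $1/(4 m_j)$ of a turn of one another, so (C) holds.
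\end{proof}

Forward orbits in $A$ approach the unit circle, on which $V$ vanishes, so their
speeds go to zero. This has two consequences. First, any two points on the same
orbit in $A$ are \emph{asymptotic}, meaning that the distance between their
images under $\Phi_t$ goes to zero. Second, for each $b > 0$, the oscillation of
the distance between two orbits on $[kb, (k+1)b]$ goes to zero as
$k \to \infty$. So a sequence of points of $A$ is (distributionally) scrambled
for $\Phi_b$ if and only if it satisfies the corresponding condition for real
times, with unbounded sets in place of infinite sets and Lebesgue measure in
place of counting measure. In particular, these notions do not depend on $b$.

\begin{lemma}
  $\pi$ is exhaustive.
\end{lemma}

\begin{proof}
  Suppose that $Y$ is $2$-scrambled. As points outside of $A$ are fixed, $Y$
  contains at most one of them. If $y \notin C$, then $f(s,y) = 0$ for all
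  sufficiently large $s$, so the direction of $\Psi(\sigma(t), y)$ is eventually
  $\mathbf{e}(\sigma(t) + h(y) - y)$. The distance between the forward orbits of
  any two points of $\Psi(\R \times (\bbT \setminus C))$ therefore converges, so
  $Y$ contains at most one such point. The rest of $Y$ is covered by the compact
  sets $\Psi([-k,k] \times C)$, on which we set $\phi(\Psi(s, \iota(c))) = c$.
  Each point $x$ of these sets is asymptotic to $\pi(\phi(x))$, so the
  restrictions of $\phi$ to their intersections with $Y$ are injective and have
  the required property.
\end{proof}

Given a closed manifold of dimension $N \ge 2$, identify an open subset with
$\R^2 \times \R^{N-2}$, and fix a compactly supported smooth function
$b \from \R^{N-2} \to [0,1]$ with $b(0) = 1$. Extend the vector field
$(z, \xi) \mapsto (b(\xi) V(z), 0)$ by zero, take its time-one map, and view
$\pi$ as a function into $\R^2 \times \{0\}$. Apart from at most one fixed
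point, every $2$-scrambled set lies in a single slice $A \times \{\xi\}$ with
$b(\xi) > 0$, since different slices are invariant and have disjoint compact
closures. On this slice the diffeomorphism acts as $\Phi_{b(\xi)}$, which has
the same (distributionally) scrambled sequences as $\Phi_1$. So $\pi$ remains
exhaustive, and Proposition \ref{proposition:schedule} completes the proof of
Theorem \ref{intro:technical}.

\section{Scrambled sets} \label{section:consequences}

We will use exhaustiveness through the following observation:

\begin{proposition} \label{proposition:exhaustive}
  Suppose that $\pi$ is exhaustive and $Y$ is a $2$-scrambled uncountable set.
  Then there is an uncountable set $Z \subseteq \Cantorspace$ such that, for all
  $n \ge 2$, if $Y$ is (distributionally) $n$-scrambled, then so too is
  $\pi \circ c$ for every injection $c \in Z^n$. If $Y$ is a Cantor set, then
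  $Z$ can be taken to be one.
\end{proposition}

\begin{proof}
  One of the relatively closed sets given by exhaustiveness is uncountable, and
  its image under the corresponding injection is as desired. If $Y$ is a Cantor
  set, then this image is also compact, so it contains a Cantor set.
\end{proof}

A \emph{graph} is an irreflexive symmetric binary relation. A set is a
\emph{clique} if any two of its distinct points are related, and
\emph{independent} if no two are. By \cite[Theorem 2.1]{KubisVejnar}, there are
countably many continuous self-maps of $\Cantorspace$ whose graphs, along with
their inverses, cover the square of an uncountable set. Each of these sets is
nowhere dense in the square of any Cantor set. Removing the diagonal from their
union therefore gives an $F_\sigma$ graph $G_0$ with an uncountable clique but
no Cantor clique. By Galvin's theorem (see \cite[Theorem 19.7]{Kechris}), every
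Cantor set contains a Cantor set that is a clique or independent for any given
Borel graph. For $G_0$, only the latter is possible.

\begin{proof}[Proof (of Theorem \ref{intro:classification})]
  Clearly $(2) \implies (1)$. For $(1) \implies (3)$, the inequalities are
  immediate and the remaining condition is
  \cite[Theorem 1]{GeschkeGrebikMiller}.

  Suppose that (3) holds. If $\alpha = 1$, then all four values are $1$, and are
  realized by the identity and by any Sturmian subshift (see
  \cite[Example 3.15]{BlanchardGlasnerKolyadaMaass}). So assume that
  $\alpha \ge 2$. Fix an integer $N \ge 2$ exceeding all of the integers among
  the four values. For $k \in \N$, obtain $(\alpha_k, \beta_k, \gamma_k,
  \delta_k)$ from $(\alpha, \beta, \gamma, \delta)$ by replacing each occurrence
  of $\omega$ with $N + k$. This preserves the inequalities in (3).

  Let $B_k \subseteq \Cantorspace$ be the set of sequences whose first non-zero
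  coordinate is the $k$th, and let $G$ be the union of homeomorphic copies of
  $G_0$ on these sets. Let $K$ consist of the sequences of length at most one,
  along with the injective finite sequences $c$ that lie in a single $B_k$ and
  satisfy
  \[
    |c| \le \gamma_k, \quad \text{or} \quad |c| \le \delta_k \text{ and $c$
    enumerates a $G$-clique}.
  \]
  Define $L$ in the same way, using the conditions $|c| < \alpha_k$ and
  $|c| < \beta_k$. These are $F_\sigma$ complexes, and $L$ contains the proper
  faces of the elements of $K$. Let $T$ and $\pi$ be as in Theorem
  \ref{intro:technical}.

  Fix an uncountable $G$-clique $Y_k \subseteq B_k$. For $n \ge 2$, the Cantor
  set $\pi(B_k)$ is $n$-scrambled if $n \le \alpha_k$, and distributionally
  $n$-scrambled if $n \le \gamma_k$. Its subset $\pi(Y_k)$ is $n$-scrambled if
  $n \le \beta_k$, and distributionally $n$-scrambled if $n \le \delta_k$. So
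  the four invariants of $T$ are at least the desired values.

  Conversely, suppose that $Y$ is a $2$-scrambled uncountable set, and let $Z$
  be as in Proposition \ref{proposition:exhaustive}. By shrinking $Z$, we can
  assume that it lies in a single $B_k$, and that it is $G$-independent if $Y$
  is a Cantor set. If $Y$ is $n$-scrambled, then $L$ contains a sequence of
  $n-1$ elements of $Z$. As $2 \le \alpha_k \le \beta_k$, it follows that
  $n \le \beta_k$, and that $n \le \alpha_k$ if $Y$ is a Cantor set. If $Y$ is
  distributionally $n$-scrambled, then $K$ contains a sequence of $n$ elements
  of $Z$, so $n \le \delta_k$, and $n \le \gamma_k$ if $Y$ is a Cantor set. As
  $k$ does not depend on $n$, the four invariants are at most the desired
  values.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{intro:main})]
  Apply the above construction to the quadruples $(2, \infty, 1, \infty)$ and
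  $(n, \infty, n, \infty)$. In the second case, the required sets are
  $\pi(Y_0) \subseteq \pi(B_0)$.
\end{proof}

An \emph{$n$-ary hypergraph} is a set of injective sequences of length $n$ that
is closed under permutation of coordinates, and a \emph{clique} is a set whose
injective sequences of length $n$ all belong to it. At every cardinality, the
perfect set problem for distributional scrambling is the same as that for
$G_{\delta\sigma}$ hypergraphs:

\begin{theorem}[$\ZFC$]
  Suppose that $n \ge 2$ and $\kappa$ is an uncountable cardinal. Then the
  following are equivalent:
  \begin{enumerate}
    \item Every $G_{\delta\sigma}$ $n$-ary hypergraph on a Polish space with a
      clique of cardinality $\kappa$ has a Cantor clique.
    \item Every Polish system with a distributionally $n$-scrambled set of
      cardinality $\kappa$ has a distributionally $n$-scrambled Cantor set.
    \item The same holds of every system in $\calC$.
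  \end{enumerate}
\end{theorem}

\begin{proof}
  As distributional scrambling is $G_{\delta\sigma}$, we have $(1) \implies (2)
  \implies (3)$. Suppose that (3) holds and $H$ is as in (1). Every Polish space
  is the image of a $G_\delta$ subset of $\Cantorspace$ under a continuous
  bijection (see \cite[Theorem 7.9]{Kechris}), so by pulling back $H$, we can
  assume that it is a hypergraph on $\Cantorspace$. Apply Theorem
  \ref{intro:technical}, with $K$ the union of $H$ and the set of injective
  sequences of length less than $n$, and $L$ the set of all injective finite
  sequences. The resulting system has a distributionally $n$-scrambled set of
  cardinality $\kappa$, and therefore a distributionally $n$-scrambled Cantor
  set. Proposition \ref{proposition:exhaustive} then yields a Cantor clique for
  $H$.
\end{proof}

For each countable ordinal $\xi > 0$, it is consistent that some $F_\sigma$
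graph on $\Cantorspace$ has a clique of cardinality $\aleph_\xi$ but no Cantor
clique \cite{KubisShelah, Shelah}. Using it in place of $G_0$, we see that the
uncountable sets in Theorem \ref{intro:main} can consistently have cardinality
$\aleph_\xi$.

\begin{remark}
  The first part of Theorem \ref{intro:main} depends on requiring separation
  along a set of upper density one. If only positive upper density is required,
  then the failure of separation is a Borel equivalence relation, whereas
  distributional proximality is $G_\delta$. So
  \cite[Theorem 2.3]{GeschkeGrebikMiller} turns uncountable sets whose pairs are
  scrambled in this weaker sense into Cantor sets with the same property.
\end{remark}

\begin{remark}
  While Theorem \ref{intro:technical} characterizes the relations induced on
  Cantor sets by distributional scrambling, we have not characterized those
  induced by ordinary scrambling. We also do not know whether a single example
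  can be both minimal and smooth.
\end{remark}

\end{document}
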